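\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\C{{\cal C}}
\def\M{{\cal M}}
\def\cqfd{\hfill$\diamondsuit$\medskip}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{Rem}{\begin{rem}\rm}{\end{rem}}

\title{\bf The rate of convergence of bandit algorithms\\ in $N$-player games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ bandit algorithms playing an unknown finite game, each of which observes only its own actions and noisy rewards. We construct an algorithm whose strategies approach equilibrium in every game at the rate $n^{-1/(2N+1)}$, up to logarithms and uniformly in the payoffs. We prove that no algorithm can guarantee an exponent larger than $1/(2N-10)$. The optimal exponent is therefore equivalent to $1/(2N)$ for large $N$. It becomes equivalent to $1/N$ when each player sees the actions that affect him. It is at least $1/3$, whatever $N$, when the graph of observations is strongly connected.
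\end{abstract}

\bigskip
\noindent{\em AMS classification:} 91A26, secondary 62L20, 93C40, 68T05.

\section*{Introduction}

Lamberton and Pag\`es \cite{LP} introduced a penalized version of the two-armed bandit algorithm, in order to share a fund between two traders with unknown success probabilities $p_A>p_B$. Without a penalty, the algorithm may end up entrusting everything to the wrong trader \cite{LPT}. A slowly vanishing penalty makes it infallible, and suitable steps bring the share of the worse trader down to order $1/\sqrt n$ after $n$ days. The corresponding daily loss, multiplied by $\sqrt n$, has a limit law whose mean stays bounded as $p_A-p_B\to0$. For a slightly modified scheme, regret bounds that are uniform in $(p_A,p_B)$ were later obtained in \cite{GPS}. So a single learner can be both reliable and fast without knowing its environment.

This paper determines how much of this survives when there are several learners. Suppose that $N$ owners run their funds side by side, and that the success of the trader chosen by one owner depends on the choices of the others. Each owner sees only his own choices and their outcomes. This is a {\em game of automata} in the sense of \cite{NT}. The target is now a Nash equilibrium. The daily loss is replaced by the {\em gap} $G(X_n)$ of the mixed strategies $X_n$ used at time $n$, which is the most that one player could gain by deviating. We ask for which exponents $\alpha$ one can guarantee that, with high probability,
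\begin{equation}\label{goal}
G(X_n)\le C\,n^{-\alpha}\qquad\mbox{for every } n\ge1,
\end{equation}
with a constant $C$ that does not depend on the payoffs.

Reward-penalty automata with a small penalty approach the equilibrium of a zero-sum game \cite{LN}. In general games, smooth deterministic uncoupled dynamics cannot always converge \cite{HMC}. Randomized payoff-based rules do succeed in two-player games \cite{FY} and in generic $N$-player games \cite{GL,Ba}. Uniform bounds of the form (\ref{goal}) have been studied mostly for two-player zero-sum games. There, up to logarithms, the exponent was raised from $1/8$ \cite{C1} to $1/5$ \cite{C2} and $1/4$ \cite{F2}, and it is $1/2$ when the opponent's actions are observed \cite{HLLZ,Zh}. A lower bound of order $n^{-1/4}$ is stated in \cite{F1}, whose authors point out how hard it is to exclude signalling through the choice of strategies. We do not use that bound, and ours allows any signalling. Communication complexity gives lower bounds that are exponential in $N$ for a fixed accuracy \cite{HM,BR}, but these concern $C$ rather than $\alpha$. We know of no published bound (\ref{goal}) covering all finite games, and of no result showing that $\alpha$ must decrease with $N$.

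Our main result is that the best exponent $\alpha_N$ for $N$ players satisfies
\[
\frac1{2N+1}\le\alpha_N\le\frac1{2N-10}\qquad(N\ge7).
\]
Thus {\em a polynomial rate can be guaranteed in every finite game, but its exponent is of order $1/(2N)$, whatever the memory and computing power of the players}.

In Section~\ref{Upper} we define the model and construct the algorithm. It is not a linear scheme. What it keeps from \cite{LP} is a vanishing perturbation that keeps all actions in play. Recovering the payoff of an unplayed strategy by linearity is an idea found in \cite{C2}, and sending messages through actions is classical (see \cite{HM,BP}). Section~\ref{Lower}, the main part of the paper, proves the lower bound. It uses binary players as logical gates, as in \cite{DGP}, to build a game in which many players must change their actions all at once, at a late time. Section~\ref{Monitor} treats observed actions and shows that the slow rate comes from the impossibility of sending information back to the players on whom one depends.

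\bigskip
\noindent{\sc Notation.} We write $[K]=\{1,\dots,K\}$ and $t^\pm=\max(\pm t,0)$. The Dirac mass at $a$ is $e_a$, and $x^{-i}$ is the profile $x$ without its $i$-th component. In Sections~\ref{Upper} and~\ref{Monitor}, the constants in $O(\cdot)$ depend only on $N$ and $K$.

\section{An infallible algorithm for every game}\label{Upper}

\subsection{The model and the optimal exponent}

There are $N\ge2$ players, each with $K\ge2$ actions. A {\em game} is a family of functions $u_i:[K]^N\to[0,1]$, $i\in[N]$, extended multilinearly to profiles $x=(x^1,\dots,x^N)$ of mixed strategies. Its gap function is
\[
G(x)=\max_{i\in[N]}\ \max_{a\in[K]}\ \big(u_i(e_a,x^{-i})-u_i(x)\big),
\]
which vanishes exactly at the Nash equilibria. If each $y^j$ is a mixture of $x^j$, with weight at least $1-\rho$, and of another strategy, then
\begin{equation}\label{lip}
G(y)\le G(x)+2N\rho .
\end{equation}
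A game has {\em order $q$} if each $u_i$ is a sum of functions, each depending on the action of $i$ and on those of at most $q$ other players. Every game has order $N-1$.

At time $n\ge1$, player $i$ chooses a mixed strategy $X^i_n$ and draws an action $I^i_n$ from it. He then receives a reward $R^i_n\in\{0,1\}$ with mean $u_i(I^1_n,\dots,I^N_n)$. All these draws are conditionally independent.

In a {\em payoff-based rule}, $X^i_n$ is a measurable function of $(I^i_l,R^i_l)_{l<n}$ and of a random variable $\omega$, which is drawn beforehand and known to all players. This function may depend on $i$, $N$ and $K$, but not on the game. The variable $\omega$ only strengthens the lower bounds, since our algorithms do not use it.

We also consider rules {\em with monitoring $\M$}, where $\M$ is a known directed graph on $[N]$. Player $i$ then also sees the past actions of each $j$ such that $j\to i$. A game is {\em $\M$-local} if each $u_i$ depends only on the actions of $i$ and of the players he sees.

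An exponent $\alpha$ is {\em attainable} on a class of games if, for some rule and some $C$, the infimum over the class of the probability of (\ref{goal}) exceeds $1/2$. Let $\alpha_N$ be the supremum of the exponents that, for every $K$, are attainable on all games by a payoff-based rule. Let $\alpha_N^{\rm loc}$ be the supremum of those that, for every $K$ and $\M$, are attainable on the $\M$-local games by a rule with monitoring $\M$.

\begin{Thm}\label{main}
For $N\ge7$,
\[
\frac1{2N+1}\le\alpha_N\le\frac1{2N-10}
\qquad\mbox{and}\qquad
\frac1{N+2}\le\alpha_N^{\rm loc}\le\frac1{N-5}.
\]
\end{Thm}
This follows from Theorem~\ref{upper} with $q=N-1$, Theorem~\ref{lower} with $q=N-5$, and Theorem~\ref{seen}$(a)$.

\subsection{Two elementary tools}

A {\em block} is a run of cons ecutive rounds during which the mixed profile is constant.

\begin{Lem}\label{avg}
In a block of $m$ rounds, consider an event that occurs in each round with probability at least $p$, and average a $\{0,1\}$-valued observation over the rounds in which it occurs. For $0<t\le1$, this average is within $t$ of the conditional mean of the observation given the event, except with probability at most $3\exp(-mpt^2/8)$.
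\end{Lem}
\noindent{\sc Proof:} Given the past, the rounds of the block are i.i.d. By Chernoff's inequality, the event occurs at least $mp/2$ times, except with probability $e^{-mp/8}$. Given these occurrences, Hoeffding's inequality bounds the probability of an error larger than $t$ by $2e^{-mpt^2}$.\cqfd

Suppose that each player $i$ has a set of {\em parents} and a payoff table $\tilde u_i$ depending only on his own action and theirs. We call this pair the {\em record} of $i$.

\begin{Lem}\label{select}
One can select a Nash equilibrium of the game $\tilde u$ in such a way that the strategy of each player is a function of his own record and those of his ancestors.
\end{Lem}
\noindent{\sc Proof:} Treat the strongly connected components of the graph of parents one after the other, ancestors first. Once the strategies of the outside parents of a component are fixed, its members face a finite game. By Nash's theorem, the set of equilibria of this game is nonempty, and it is compact. Select its lexicographically smallest element. By induction, this choice involves only the records of the members and of their ancestors.\cqfd

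\subsection{The algorithm and its rate}

\begin{Thm}\label{upper}
Let $1\le q\le N-1$ and $\delta\in(0,1)$. There are a payoff-based rule and a constant $C=C(N,K)$ such that, in every game of order $q$, the inequality
\[
G(X_n)\le C\left(\frac{\log^2(2n/\delta)}{n}\right)^{1/(2q+3)}
\]
holds for all $n\ge1$ with probability at least $1-\delta$, and for all large $n$ with probability one.
\end{Thm}
The proof is based on the following lemma. It shows that the players can evaluate any pure profile while hardly moving from their current strategies.

\begin{Lem}\label{virtual}
Consider a game of order $q$ and a profile $x$. Let $0<\rho\le1/2$, $\Lambda>0$ and $m=\lceil 8\cdot9^N\rho^{-(2q+3)}\Lambda\rceil$. Suppose that each player $j$ has privately chosen an action $a_j$. There is a procedure of $2^Nm$ rounds, in which $j$ only uses $x^j$ and $(1-\rho)x^j+\rho e_{a_j}$, that gives each player $i$ the value $u_i(a)$ to within $\rho$, except with probability at most $3N2^Ne^{-\Lambda}$.
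\end{Lem}
We call this procedure a {\em virtual round}, and $a_j$ the virtual action of $j$.

\medskip
\noindent{\sc Proof:} Put $h^j=e_{a_j}-x^j$. There is one block of length $m$ for each subset of $[N]$. The members of the subset play $x^j+\rho h^j$, and the others play $x^j$.

Fix $i$. For $S\subset[N]\setminus\{i\}$, let $v_S$ be the mean reward of action $a_i$ in the block of $S\cup\{i\}$. In that block, player $i$ uses $a_i$ with probability at least $\rho$. By Lemma~\ref{avg}, he obtains $v_S$ to within $3^{-N}\rho^{q+1}$, except with probability $3e^{-\Lambda}$.

Let $D_S$ be the multilinear form $u_i$ evaluated at $e_{a_i}$, at $h^j$ for $j\in S$, and at $x^j$ for the remaining $j$. Then $u_i(a)=\sum_SD_S$ and $v_S=\sum_{S'\subset S}\rho^{|S'|}D_{S'}$. Each $h^j$ has total mass zero, so $D_S=0$ when $|S|>q$. M\"obius inversion gives
\[
u_i(a)=\sum_{|S|\le q}\rho^{-|S|}\sum_{S'\subset S}(-1)^{|S|-|S'|}\,v_{S'} .
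\]
This sum has fewer than $3^N$ terms, with coefficients at most $\rho^{-q}$ in absolute value. Substituting the estimates therefore gives an error of at most $\rho$.\cqfd

\noindent{\sc Proof of Theorem~\ref{upper}:} The rule runs in stages $k=1,2,\dots$. Stage $k$ consists of virtual rounds with $\rho=2^{-k}$ around a base profile $x$, which is uniform for $k=1$. Call the stage {\em accurate} if all its virtual rounds have errors at most $\rho$. We describe its three steps assuming that it is accurate. Otherwise, a player who meets an inconsistency makes some fixed default choice.

\smallskip
\noindent$\bullet$ {\em Estimation.} The players run one virtual round for each $a\in[K]^N$, in a fixed order. Player $i$ obtains a table $\hat u_i$ with $|\hat u_i-u_i|\le\rho$. Let $a[j]$ be $a$ with its $j$-th coordinate replaced by $1$. Player $i$ takes $j\ne i$ as a parent if
\begin{equation}\label{parent}
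|\hat u_i(a)-\hat u_i(a[j])|>4\rho\qquad\mbox{for some } a .
\end{equation}
To define $\tilde u_i(a)$, he replaces by $1$ the actions of all the other players who are not his parents, evaluates $\hat u_i$, and rounds to the nearest point of $\rho\Z\cap[0,1]$. Changing one coordinate at a time, we find $|\tilde u_i-u_i|\le4N\rho$. A record takes $O(k)$ bits.

\smallskip
\noindent$\bullet$ {\em Transmission.} To let player $j$ send a bit, the players again run one virtual round for each $a$. The virtual action of $l\ne j$ is $a_l$. That of $j$ is $a_j$ if the bit is $1$, and is $1$ otherwise. If $j$ is a parent of $i$, player $i$ looks at a round satisfying (\ref{parent}). The value he obtains is within $2\rho$ of $\hat u_i(a)$ if the bit is $1$, and within $2\rho$ of $\hat u_i(a[j])$ otherwise. So he reads the bit correctly.

Each player in turn sends all the records he knows, in a format of fixed length, and this is repeated $N-1$ times. Every player then knows the records of all his ancestors.

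\smallskip
\noindent$\bullet$ {\em Update.} Each player takes as his new base strategy his component of the equilibrium of $\tilde u$ given by Lemma~\ref{select}. The new base profile has gap at most $8N\rho$ in the true game. This holds whatever the previous base profile was.

\smallskip
Stage $k$ contains $O(k)$ virtual rounds. We may thus choose $\Lambda=O(k+\log(1/\delta))$ so that it is inaccurate with probability at most $\delta2^{-k}$. If stage $k-1$ is accurate, (\ref{lip}) gives $G(X_n)\le18N2^{-k}$ throughout stage $k$. The same bound is trivial for $k=1$. A time $n$ in stage $k$ satisfies
\[
2^{k-1}\le n=O\big(2^{(2q+3)k}\,k\,(k+\log(1/\delta))\big),
\]
which turns $18N2^{-k}$ into the announced bound. All stages are accurate with probability at least $1-\delta$. By the Borel--Cantelli lemma, all but finitely many are accurate almost surely.\cqfd

\section{The rate of convergence: lower bound}\label{Lower}

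\begin{Thm}\label{lower}
Let $q\ge2$. Assume either that $N\ge18q+6$ and $K\ge2$, or that $N\ge q+5$ and $K\ge2^{8q+3}$.

\smallskip
\noindent$(a)$ No exponent $\alpha>1/(2q)$ is attainable by a payoff-based rule on the games of order $q$.

\smallskip
\noindent$(b)$ There is a graph $\M$ such that no exponent $\alpha>1/q$ is attainable by a rule with monitoring $\M$ on the $\M$-local games.
\end{Thm}

We first explain the idea. A {\em guesser} is a player whose better action matters, and can be learnt, only when $q$ {\em followers} are all ``on''. If each follower is on with probability $O(n^{-\alpha})$, the guesser gains information $O(n^{-2q\alpha})$ per round, which is summable when $2q\alpha>1$. He will then be caught out if the followers go on late and all at once. The difficulty is to prevent them from going on early, or gradually.

For this we use two families of followers and two {\em locks}, whose secret combinations are discovered at very different times. Until the second lock can be opened, the first family can only go on abruptly, and the second family cannot go on without the first. After that time, the first lock has been forced open, and this makes the second family abrupt. In the end both locks are forced open and the second family must go on.

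\subsection{The games}

A {\em switch} is a variable equal to $0$ (off) or $1$ (on). Each switch $s$ has an {\em input} $A_s$, which is a function of the other switches with $|A_s|\le1$. Put $d=2q$. For $r=1,2$, the parameters are
\[
z_r\in[\tfrac14,\tfrac34]^d,\qquad\sigma_r\in\{-1,1\},\qquad\eta_r,\ w_r,\ \theta\in(0,1].
\]
The switches and their inputs are listed below, with $r=1,2$ throughout.
\[
\begin{array}{lll}
\mbox{role}&\mbox{switch}&\mbox{input}\\ \hline
\mbox{sources}&y_{rj},\ j\in[d]&\eta_r\,(v_{rj}-\frac12)\\[2pt]
&v_{rj},\ j\in[d]&\eta_r\,(z_{rj}-y_{rj})\\[2pt]
\mbox{detectors}&\ell^\pm_{rj},\ j\in[d]&\frac12\big(w_r\pm(y_{rj}-z_{rj})\big)\\[2pt]
\mbox{locks}&\kappa_r&\frac1{2d}\big(\frac12-\sum_{j,\pm}(1-\ell^\pm_{rj})\big)\\[2pt]
\mbox{latch}&b&\frac12\big(c+\kappa_1+\kappa_2-\frac32\big)\\[2pt]
&c&b-\frac12\\[2pt]
\mbox{followers}&f_{1j},\ j\in[q]&c-\frac14\\[2pt]
&f_{2j},\ j\in[q]&c-\frac34\\[2pt]
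\mbox{guessers}&g_r&\sigma_r\,\theta\,\prod_{j=1}^qf_{rj}
\end{array}
\]
(The superscripts of $\ell^\pm_{rj}$ are only labels.) There are $M=18q+6$ switches. Each belongs to one player. The action of a player is the position of his switches, with actions duplicated if $K$ is larger than needed. His payoff is
\[
u_i=\frac12+\frac1{4M}\sum_{s\ \mbox{\scriptsize owned by}\ i}s\,A_s .
\]

Under the first assumption of Theorem~\ref{lower}, each switch has its own player. Under the second, we use $q+5$ players. Five of them own, respectively, all the $y_{rj}$, all the $v_{rj}$, $c$, $g_1$ and $g_2$. For $j\in[q]$, a player $F_j$ owns $f_{1j}$ and $f_{2j}$. In addition, $F_1$ owns $b$ and all the detectors, and $F_2$ owns $\kappa_1$ and $\kappa_2$. Nobody owns more than $8q+3$ switches. In both cases, any remaining players own no switch.

These games have order $q$. In $(b)$, we let $i$ see $j$ when an input of a switch of $i$ involves a switch of $j$, so that the games are $\M$-local. We will use two features of both assignments.
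\begin{itemize}
\item The owners of the sources own nothing else. They are neither influenced by any other player nor able to see one.
\item The owners of $g_1$ and $g_2$, whom we also call guessers, own nothing else. They influence nobody and are seen by nobody.
\end{itemize}

\subsection{Approximate equilibria}

Given a mixed profile, we denote by the same letter a switch and its probability of being on. No input involves a switch of the same owner, and the followers of one family have distinct owners. So the formula for $u_i$ remains valid for these probabilities. The largest gain that player $i$ can make by deviating is then $\frac1{4M}\sum_s\big(sA_s^-+(1-s)A_s^+\big)$, the sum being over his switches.

Consequently, if the gap is at most $\e/(4M)$, every switch satisfies, for all $\gamma>0$,
\begin{equation}\label{switch}
A_s\le-\gamma\ \Longrightarrow\ s\le\e/\gamma,
\qquad\quad
A_s\ge\gamma\ \Longrightarrow\ s\ge1-\e/\gamma .
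\end{equation}
We call a profile {\em $\e$-admissible} if (\ref{switch}) holds for all the switches other than $g_1$ and $g_2$. In the next two lemmas, the profile is $\e$-admissible and $0<\e\le1/(256d)$. We say that lock $r$ is {\em closed} if $\kappa_r\le1/32$, and {\em open} if $\kappa_r\ge31/32$.

\begin{Lem}\label{lock}
$(a)$ If $\max_j|y_{rj}-z_{rj}|\ge w_r+8\e$, then lock $r$ is closed.

\noindent$(b)$ If $\e\le\eta_rw_r/(32d)$, then lock $r$ is open.
\end{Lem}
\noindent{\sc Proof:} $(a)$ One detector has input at most $-4\e$, so it is at most $1/4$. The input of $\kappa_r$ is then at most $-1/(8d)$, and $\kappa_r\le8d\e\le1/32$.

$(b)$ Suppose that $y_{rj}>z_{rj}+w_r/2$. Then $v_{rj}\le2\e/(\eta_rw_r)\le1/4$. Hence $y_{rj}\le4\e/\eta_r\le1/8<z_{rj}$, a contradiction. The case $y_{rj}<z_{rj}-w_r/2$ is excluded in the same way. So each of the $2d$ detectors has input at least $w_r/4$, and $1-\ell^\pm_{rj}\le4\e/w_r\le1/(8d)$. The input of $\kappa_r$ is then at least $1/(8d)$, and $\kappa_r\ge31/32$.\cqfd

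Put $\Pi_r=\prod_{j=1}^qf_{rj}$. We say that $\Pi_r$ is {\em low} if $\Pi_r\le(8\e)^q$, and {\em high} if $\Pi_r\ge1/2$.

\begin{Lem}\label{latch}
$(a)$ If both locks are closed, then $\Pi_1$ and $\Pi_2$ are low.

\noindent$(b)$ If lock $2$ is closed, then either $\Pi_1$ is high, or $\Pi_1$ and $\Pi_2$ are low.

\noindent$(c)$ If lock $1$ is open, then $\Pi_2$ is either low or high.

\noindent$(d)$ If both locks are open, then $\Pi_2$ is high.
\end{Lem}
\noindent{\sc Proof:} Put $h=\frac32-\kappa_1-\kappa_2$, so that the input of $b$ is $(c-h)/2$. If $c\le h-\frac1{16}$, then $b\le32\e\le\frac14$, and hence $c\le4\e\le\frac18$. Symmetrically, if $c\ge h+\frac1{16}$, then $c\ge\frac78$. The only other possibility is $|c-h|<\frac1{16}$. In the four cases of the lemma, we deduce:
\[
\begin{array}{llll}
(a)&h\ge\frac{23}{16},&\mbox{so}&c\le\frac18;\\[3pt]
(b)&h\ge\frac{15}{32},&\mbox{so}&c\le\frac18\ \mbox{ or }\ c\ge\frac38;\\[3pt]
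(c)&h\le\frac{17}{32},&\mbox{so}&c\le\frac58\ \mbox{ or }\ c\ge\frac78;\\[3pt]
(d)&h\le-\frac7{16},&\mbox{so}&c\ge\frac78.
\end{array}
\]
By (\ref{switch}), $f_{1j}\le8\e$ if $c\le\frac18$, and $f_{1j}\ge1-8\e$ if $c\ge\frac38$. Likewise, $f_{2j}\le8\e$ if $c\le\frac58$, and $f_{2j}\ge1-8\e$ if $c\ge\frac78$. Since $(1-8\e)^q\ge1/2$, the lemma follows.\cqfd

\subsection{The critical time}

We now fix a rule, a constant $C>0$ and an exponent $\alpha$ as in Theorem~\ref{lower}. Put $\nu=2$ in case $(a)$ and $\nu=1$ in case $(b)$, so that $\alpha d\ge\alpha q\nu>1$. Let
\[
\e_n=4MCn^{-\alpha},
\]
and let $n_0$ be such that $\e_{n_0}\le1/(256d)$. Take an integer $n_1\ge n_0$, which will tend to infinity. Define successively, for $r=1,2$,
\[
w_r=\e_{n_r},\qquad\eta_r=n_r^{-2},\qquad
n_{r+1}=\min\{n:\ \e_n\le\eta_rw_r/(32d)\},
\]
and put $\theta=8\e_{n_1}$. Then $n_1<n_2<n_3$ and $\log n_3=O(\log n_1)$. Here and in the rest of this section, the constants in $O(\cdot)$ do not depend on $n_1$. In particular,
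\begin{equation}\label{small}
\theta^2\log n_3\longrightarrow0\qquad\mbox{as } n_1\to\infty .
\end{equation}

We draw $z_1,z_2,\sigma_1,\sigma_2$ uniformly and independently, and $\P$ denotes the joint law of the game and the play. The {\em core} consists of all the players except the guessers. Let $\C_n$ be the $\sigma$-field generated by $\omega$, $z_1$, $z_2$ and the actions and rewards of the core up to time $n$. The core evolves autonomously, and its law does not involve $\theta$, $\sigma_1$ or $\sigma_2$.

We write $y_{rj}(n)$, $\Pi_r(n)$, and so on, for the quantities attached to $X_n$. Let $T$ be the first time $n\ge n_0$ at which one of the following occurs:
\begin{itemize}
\item $X_n$ is not $\e_n$-admissible;
\item $n_1\le n<n_2$ and $\Pi_1(n)\ge1/2$;
\item $n\ge n_2$ and $\Pi_2(n)\ge1/2$;
\item $n=n_3$.
\end{itemize}
Note that $\{T\le n\}\in\C_{n-1}$. Put $T_1=\min(T,n_2)$ and $T_2=T$.

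\begin{Lem}\label{quiet}
For $r=1,2$, we have $\displaystyle\ \E\sum_{n<T_r}\Pi_r(n)^\nu=O(1)$.
\end{Lem}
\noindent{\sc Proof:} We first show that lock $r$ is rarely found before time $n_r$. For $n<n_r$, let
\[
H_r(n)=\big\{\max_j|y_{rj}(n)-z_{rj}|<9\e_n\big\}.
\]
The owners of the sources form an autonomous system. If we replace $\eta_r$ by $0$, their history becomes independent of $z_r$, and $H_r(n)$ has probability at most $(36\e_n)^d$. This replacement changes their mean rewards by at most $\eta_r$ in total per round. So the two systems can be coupled to agree up to time $n_r$, except with probability $n_r\eta_r=1/n_r$. Since $\alpha d>1$, we get
\begin{equation}\label{hits}
\sum_{n<n_r}\P(H_r(n))\le\sum_{n\ge1}(36\e_n)^d+1=O(1).
\end{equation}

Now let $n_0\le n<T$, so that $X_n$ is $\e_n$-admissible. If $n<n_r$, then $w_r\le\e_n$, and by Lemma~\ref{lock}$(a)$ lock $r$ is closed outside $H_r(n)$. There are three periods to consider.
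\begin{itemize}
\item If $n<n_1$, both products are low outside $H_1(n)\cup H_2(n)$, by Lemma~\ref{latch}$(a)$.
\item If $n_1\le n<n_2$, then $\Pi_1(n)$ is not high, because $n<T$. By Lemma~\ref{latch}$(b)$, both products are low outside $H_2(n)$.
\item If $n\ge n_2$, lock $1$ is open by Lemma~\ref{lock}$(b)$, and $\Pi_2(n)$ is not high. By Lemma~\ref{latch}$(c)$, it is low.
\end{itemize}
The expectation in the statement is therefore at most $n_0+\sum_n(8\e_n)^{q\nu}$ plus the two sums (\ref{hits}). The series converges because $\alpha q\nu>1$.\cqfd

\subsection{The information available to the guessers}

Put $J=1$ if $T<n_2$, and $J=2$ otherwise. Let $\hat\sigma=1$ if $g_J(T)>1/2$, and $\hat\sigma=-1$ otherwise.

\begin{Lem}\label{guess}
For $r=1,2$,
\[
\P(J=r,\ \hat\sigma=\sigma_r)\le\tfrac12\,\P(J=r)+O\big(\theta\sqrt{\log n_3}\big).
\]
\end{Lem}
We use the chain rule for relative entropy, and Pinsker's inequality, which states that $2|P(E)-Q(E)|^2\le{\rm KL}(P\,\|\,Q)$ for every event $E$ (see \cite{CT}).

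\medskip
\noindent{\sc Proof:} Let $\Q$ be the law obtained by replacing $\theta$ by $0$. The core has the same law under $\P$ and $\Q$. Under $\Q$, the guessers' rewards are fair coins and $\sigma_r$ is independent of the play. Hence
\[
\Q(J=r,\ \hat\sigma=\sigma_r)=\tfrac12\,\P(J=r).
\]

Let $V=(\omega,T)$ in case $(a)$. In case $(b)$, let $V$ consist of $\omega$, $z_1$, $z_2$ and the whole history of the core. Let $W$ consist of $V$, $\sigma_r$, and the actions and rewards of guesser $r$ before time $T_r$. On $\{J=r\}$ we have $T=T_r$, so the event under study is a function of $W$. By Pinsker's inequality, it suffices to show that the relative entropy $\cal K$ of the law of $W$ under $\P$ with respect to its law under $\Q$ is $O(\theta^2\log n_3)$.

We reveal $(V,\sigma_r)$ first, and then the actions and rewards of the guesser in chronological order. The pair $(V,\sigma_r)$ has the same law under $\P$ and $\Q$. The actions have the same conditional laws, since they are drawn with fresh randomness that does not affect the core. So only the rewards contribute to $\cal K$.

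Let $\chi_n$ be the indicator of the event that the switches $f_{r1},\dots,f_{rq}$ are all on at time $n$. Then $\E(\chi_n\,|\,\C_{n-1})=\Pi_r(n)$. Let $\bar\mu_n$ be the conditional expectation of $\chi_n$, under $\P$, given all that is revealed before the reward of time $n$. The conditional mean of that reward is within $\theta\bar\mu_n/(4M)$ of $1/2$. The relative entropy of a coin with mean $\frac12+t$ with respect to a fair coin is at most $4t^2$. Therefore
\begin{equation}\label{KL}
{\cal K}\le\theta^2\,\E\sum_{n<T_r}\bar\mu_n^2 .
\end{equation}

In case $(b)$, we have $\bar\mu_n^2=\chi_n$. Since $\{n<T_r\}\in\C_{n-1}$, the expectation in (\ref{KL}) equals $\E\sum_{n<T_r}\Pi_r(n)$. This is $O(1)$ by Lemma~\ref{quiet}.

In case $(a)$, put $\mu_n=\E(\chi_n\,|\,\C_{n-1},T)$. Given $\C_{n-1}$, the future of the core is independent of the triple formed by $\sigma_r$, the guesser's past and his action at time $n$. So $\bar\mu_n$ is a conditional expectation of $\mu_n$, with respect to a $\sigma$-field for which $T$ is measurable. By Jensen's inequality,
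\[
\E\sum_{n<T_r}\bar\mu_n^2\le\E\sum_{n<T_r}\mu_n^2
\le2\,\E\sum_{n<T_r}\Pi_r(n)^2+2\sum_{n<n_3}\E\big(\mu_n-\Pi_r(n)\big)^2 .
\]
The first term on the right is $O(1)$ by Lemma~\ref{quiet}. For the second, write $\cal I$ for mutual information and $\cal H$ for entropy. Pinsker's inequality and the $\C_n$-measurability of $\chi_n$ give
\[
2\,\E\big(\mu_n-\Pi_r(n)\big)^2\le{\cal I}(\chi_n;T\,|\,\C_{n-1})
\le{\cal H}(T\,|\,\C_{n-1})-{\cal H}(T\,|\,\C_n).
\]
These bounds telescope, and their sum is at most ${\cal H}(T)\le\log n_3$. Hence ${\cal K}=O(\theta^2\log n_3)$.\cqfd

\begin{Rem}
The entropy term accounts for a real possibility. The core may learn at which rounds $\chi_n=1$, and may choose $T$ so as to draw the guesser's attention to those rounds. Bounding the effect of such a selection by its entropy is in the spirit of \cite{RZ}.
\end{Rem}

\noindent{\sc Proof of Theorem~\ref{lower}:} Suppose that (\ref{goal}) holds. Then (\ref{switch}) holds at every time $n$, with $\e=\e_n$, for all the switches. At time $n_3$ both locks are open by Lemma~\ref{lock}$(b)$, so $\Pi_2(n_3)\ge1/2$ by Lemma~\ref{latch}$(d)$. It follows from the definition of $T$ that $T\ge n_1$ and $\Pi_J(T)\ge1/2$.

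At time $T$, the input of $g_J$ therefore has the sign of $\sigma_J$, and its absolute value is at least $\theta/2\ge4\e_T$. By (\ref{switch}), $g_J(T)\ge3/4$ if $\sigma_J=1$, and $g_J(T)\le1/4$ if $\sigma_J=-1$. Thus (\ref{goal}) implies $\hat\sigma=\sigma_J$. By Lemma~\ref{guess},
\[
\P\big(G(X_n)\le Cn^{-\alpha}\mbox{ for all }n\big)\le\tfrac12+O\big(\theta\sqrt{\log n_3}\big).
\]
The left-hand side is an average over games, so the same bound holds in at least one of them. Letting $n_1\to\infty$ and using (\ref{small}), we see that the infimum over games is at most $1/2$.\cqfd

\section{The rate of convergence when actions are observed}\label{Monitor}

\begin{Thm}\label{seen}
Let $\M$ be a directed graph on $[N]$, and let $\delta\in(0,1)$. In each of the following cases there is a rule with monitoring $\M$ such that, with probability at least $1-\delta$,
\[
G(X_n)\le C\left(\frac{\log(2n/\delta)}{n}\right)^{\beta}\qquad\mbox{for all }n\ge1,
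\]
where $C=C(N,K)$:

\smallskip
\noindent$(a)$ in every $\M$-local game, with $\beta=1/(N+2)$;

\smallskip
\noindent$(b)$ in every game, with $\beta=1/3$, provided that $\M$ is strongly connected.
\end{Thm}
\noindent{\sc Proof:} We use stages with $\rho=2^{-k}$, as before. Stage $k$ will apply Lemma~\ref{avg} $O(k)$ times, each with failure probability at most $3e^{-\Lambda}$. We choose $\Lambda=O(k+\log(1/\delta))$ so that all the estimates of all stages are correct with probability at least $1-\delta$, and we argue on that event. In both cases we show that, during stage $k$, the gap is $O(\rho)$, and that the stage lasts $O(\rho^{-1/\beta}\Lambda)$ rounds. The theorem then follows as in the proof of Theorem~\ref{upper}.

To send a bit, player $j$ plays $(1-\rho)x^j+\rho e_1$ in one block and $(1-\rho)x^j+\rho e_2$ in another, in an order given by the bit. The probabilities of action $1$ in the two blocks differ by $\rho$. With blocks of length $\lceil72\rho^{-2}\Lambda\rceil$, those who see $j$ estimate both probabilities to within $\rho/3$, and so they read the bit. Relaying messages of $O(k)$ bits along $\M$ thus takes $O(k\rho^{-2}\Lambda)$ rounds, which is within the allowed time.

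\smallskip
$(a)$ During a block of length $\lceil8(K/\rho)^N\rho^{-2}\Lambda\rceil$, each player mixes his base strategy with the uniform distribution, giving the latter weight $\rho$. Every pure profile then has probability at least $(\rho/K)^N$. Player $i$ sees all the actions on which $u_i$ depends, so he obtains $u_i$ to within $\rho$. He rounds this table to $\rho\Z\cap[0,1]$ and takes as parents the players he sees. The records are relayed, and Lemma~\ref{select} gives a new base profile with gap at most $4\rho$. We conclude by (\ref{lip}).

\smallskip
$(b)$ Every message can now be relayed to everybody. At the start of stage $k$, the players share a compact set $\cal E$ of profiles that contains all the Nash equilibria and on which $G\le2\rho$. For $k=1$, it is the set of all profiles.

Let $\Phi(x)=x^1\otimes\dots\otimes x^N$. By a common deterministic rule, the players choose $x_1,\dots,x_L\in\cal E$, with $L\le K^N$, whose images form a basis of the span of $\Phi({\cal E})$ with maximal absolute determinant. By Cramer's rule, every $x\in\cal E$ satisfies $\Phi(x)=\sum_l\lambda_l(x)\Phi(x_l)$ with $|\lambda_l(x)|\le1$. This is a barycentric spanner in the sense of \cite{AK}.

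Put $\e=\rho/(4(N+1)K^N)$. For each $l$, during $\lceil8K\e^{-3}\Lambda\rceil$ rounds, each player mixes $x^i_l$ with the uniform distribution, giving the latter weight $\e$. He estimates the mean reward of each of his actions to within $\e$, and rounds it to a multiple of $\e$. This gives $u_i(e_a,x_l^{-i})$ to within $(N+1)\e$. These numbers are sent to all the players, with $x_1$ as base profile.

The function $u_i(e_a,x^{-i})-u_i(x)$ is linear in $\Phi(x)$, and it is now known to within $2(N+1)\e$ at each $x_l$. So the players share a continuous function $\hat G$ with $|\hat G-G|\le\rho/2$ on $\cal E$. They replace $\cal E$ by $\{x\in{\cal E}:\hat G(x)\le\rho/2\}$. This set is compact and contains all the equilibria, and $G\le\rho$ on it. By (\ref{lip}), the gap is at most $2(N+1)\rho$ during the stage.\cqfd

\bigskip
\noindent{\bf Additional remarks.} $\bullet$ The exponent is governed by the order of the interactions. By Theorems~\ref{upper} and~\ref{lower}, for games of order $q\ge2$ with $N\ge18q+6$ players, the best exponent lies between $1/(2q+3)$ and $1/(2q)$, for every $K\ge2$. In particular, the best exponent on all games is of order $1/N$ even when every player is a two-armed bandit. For polymatrix games ($q=1$), Theorem~\ref{upper} gives $1/5$ for any number of players.

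\medskip
\noindent$\bullet$ In the games of Section~\ref{Lower} with $N=q+5$, the graph $\M$ becomes strongly connected if the owner of the $y_{rj}$ is also allowed to see the two guessers. These two extra arrows raise the best exponent from at most $1/(N-5)$ to at least $1/3$.

\medskip
\noindent$\bullet$ The lower bound extends to moments. Suppose that $N\ge7$ and $K\ge2^{8N}$, and that a payoff-based rule satisfies $\|G(X_n)\|_{L^p}\le Cn^{-\beta}$ in every game. By Markov's inequality and a union bound, every $\alpha<\beta-1/p$ is attainable. Hence $\beta\le1/p+1/(2N-10)$.

\medskip
\noindent$\bullet$ The players need not be numbered in advance. Each can draw a label uniformly from $[N']$, with $N'=\lceil N^2/\delta\rceil$, and run the rule of Theorem~\ref{upper} for $N'$ players and order $N-1$. The unused labels act as players without influence. The labels drawn are distinct with probability at least $1-\delta$, and the exponent is unchanged.

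\bigskip
\noindent{\bf A final remark about what is left open.} Theorem~\ref{main} determines $1/\alpha_N$ and $1/\alpha_N^{\rm loc}$ only up to additive constants. For two players, our results give only $\alpha_2\ge1/5$. The lower bound concerns guarantees that are uniform in the payoffs, and it does not exclude faster rates with constants that depend on the game. Finally, our algorithms compute Nash equilibria, and their constants are exponential in $N$. We do not know whether a recursion as simple as the penalized bandit algorithm can attain the optimal exponent.

\begin{thebibliography}{99}\small
\bibitem{AK} B. Awerbuch, R. Kleinberg (2008). Online linear optimization and adaptive routing. {\em J. Comput. System Sci.} {\bf 74}, 97--114.
\bibitem{Ba} Y. Babichenko (2012). Completely uncoupled dynamics and Nash equilibria. {\em Games Econom. Behav.} {\bf 76}, 1--14.
\bibitem{BR} Y. Babichenko, A. Rubinstein (2016). Communication complexity of approximate Nash equilibria. arXiv:1608.06580.
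\bibitem{BP} E. Boursier, V. Perchet (2019). SIC-MMAB: synchronisation involves communication in multiplayer multi-armed bandits. {\em NeurIPS} {\bf 32}.
\bibitem{C1} Y. Cai, H. Luo, C.-Y. Wei, W. Zheng (2023). Uncoupled and convergent learning in two-player zero-sum Markov games with bandit feedback. {\em NeurIPS} {\bf 36}.
\bibitem{C2} Y. Cai, H. Luo, C.-Y. Wei, W. Zheng (2025). From average-iterate to last-iterate convergence in games: a reduction and its applications. {\em NeurIPS} {\bf 38}.
\bibitem{CT} T. Cover, J. Thomas (2006). {\em Elements of Information Theory}, 2nd edition. Wiley.
\bibitem{DGP} C. Daskalakis, P. Goldberg, C. Papadimitriou (2009). The complexity of computing a Nash equilibrium. {\em SIAM J. Comput.} {\bf 39}, 195--259.
\bibitem{F1} C. Fiegel, P. M\'enard, T. Kozuno, M. Valko, V. Perchet (2025). The harder path: last iterate convergence for uncoupled learning in zero-sum games with bandit feedback. {\em ICML}; arXiv:2604.16087.
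\bibitem{F2} C. Fiegel, P. M\'enard, T. Kozuno, M. Valko, V. Perchet (2026). Optimal last-iterate convergence in matrix games with bandit feedback using the log-barrier. arXiv:2604.15242.
\bibitem{FY} D. Foster, H. P. Young (2006). Regret testing: learning to play Nash equilibrium without knowing you have an opponent. {\em Theoret. Econom.} {\bf 1}, 341--367.
\bibitem{GPS} S. Gadat, F. Panloup, S. Saadane (2015). Regret bounds for Narendra-Shapiro bandit algorithms. arXiv:1502.04874.
\bibitem{GL} F. Germano, G. Lugosi (2007). Global Nash convergence of Foster and Young's regret testing. {\em Games Econom. Behav.} {\bf 60}, 135--154.
\bibitem{HLLZ} S. Hait, P. Li, H. Luo, M. Zhang (2026). Near-optimal last-iterate convergence for zero-sum games with bandit feedback and opponent actions. arXiv:2605.09363.
\bibitem{HM} S. Hart, Y. Mansour (2010). How long to equilibrium? The communication complexity of uncoupled equilibrium procedures. {\em Games Econom. Behav.} {\bf 69}, 107--126.
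\bibitem{HMC} S. Hart, A. Mas-Colell (2003). Uncoupled dynamics do not lead to Nash equilibrium. {\em Amer. Econom. Rev.} {\bf 93}, 1830--1836.
\bibitem{LN} S. Lakshmivarahan, K. S. Narendra (1982). Learning algorithms for two-person zero-sum stochastic games with incomplete information: a unified approach. {\em SIAM J. Control Optim.} {\bf 20}, 541--552.
\bibitem{LP} D. Lamberton, G. Pag\`es (2008). A penalized bandit algorithm. {\em Electron. J. Probab.} {\bf 13}, 341--373.
\bibitem{LPT} D. Lamberton, G. Pag\`es, P. Tarr\`es (2004). When can the two-armed bandit algorithm be trusted? {\em Ann. Appl. Probab.} {\bf 14}, 1424--1454.
\bibitem{NT} K. S. Narendra, M. A. L. Thathachar (1989). {\em Learning Automata: An Introduction}. Prentice Hall.
\bibitem{RZ} D. Russo, J. Zou (2016). Controlling bias in adaptive data analysis using information theory. {\em AISTATS}.
\bibitem{Zh} Y. Zhang (2026). Minimax last-iterate convergence in matrix games with observed actions. arXiv:2609.34656.
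\end{thebibliography}

\end{document}
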